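\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\gd}{\mathrm{g.d.}}
\newcommand{\ed}{\mathrm{e.d.}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Good divisibility of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the good divisibility of every complex Grassmannian, and of all but finitely many rational homogeneous varieties $G/P$ with $G$ simple. In types A, B and C of large rank, the nonvanishing theorem of Hu, Li and Liu for products of effective classes holds for arbitrary classes, with the same bound, exactly when $P$ avoids an explicit list. As an application, we obtain a theorem of Tango type for continuous maps.
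\end{abstract}

\maketitle

\section{Introduction}

The \emph{good divisibility} $\gd(M)$ of a complex projective manifold $M$, defined by Pan \cite{Pan}, is the largest $s$ such that $x\cup y\neq0$ for all nonzero $x\in H^{2i}(M)$ and $y\in H^{2j}(M)$ with $i+j\leq s$. Allowing only effective classes gives the \emph{effective good divisibility} $\ed(M)\geq\gd(M)$ of Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS20}. We use complex coefficients, so our nonvanishing statements also hold over $\mathbb Z$, $\mathbb Q$ and $\mathbb R$.

Let $G$ be a complex simple Lie group with Coxeter number $\mathrm h(G)$, and let $P$ be a proper parabolic subgroup. Hu, Li and Liu \cite[Theorems 1.1 and 1.2]{HLL} computed $\ed(G/P)$ in all cases. Complex Grassmannians had been treated by Naldi and Occhetta \cite{NaOc}, and the classical types were obtained independently in \cite{MOS22}. In types A, B and C the answer is $\mathrm h(G)-1$. These proofs use positivity to reduce the question to pairs of Schubert classes. No such reduction exists for arbitrary classes. To our knowledge $\gd(G/P)$ was known only for projective spaces, quadrics and Grassmannians of lines \cite{Pan,MOS20}, and for isolated examples such as the spinor tenfold with integer coefficients \cite{FLL}.

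We show that effectivity can usually be dropped, and we find the cases in which it cannot.

\begin{thm}\label{main1}
Let $1\leq k\leq n/2$. If $k=2$, or if $k=3$ and $n$ is even, then $\gd(Gr(k,n))=n-2$. In all other cases
\[\gd(Gr(k,n))=\ed(Gr(k,n))=n-1.\]
\end{thm}

Write $\mathcal D(k)$ for the Grassmannian attached to the $k$-th node of the Dynkin diagram $\mathcal D$. In types $\mathrm A_{n-1}$, $\mathrm B_n$ and $\mathrm C_n$, the Weyl group $W_P$ of $P$ permutes $n$ coordinates up to sign. Its orbits on $\{1,\dots,n\}$ will be called \emph{blocks}, and $\kappa(P)$ denotes the size of the smallest block. We call $G/P$ \emph{special} if
\[\kappa(P)\leq2,\qquad\text{or}\qquad \kappa(P)=3\text{ and $n$ is even},\]
except that the following varieties are declared not special:
\begin{enumerate}
\item[(a)] $\mathrm A_{n-1}(1)$, $\mathrm A_{n-1}(n-1)$, $\mathrm B_n(1)$ and $\mathrm C_n(1)$;
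\item[(b)] $\mathrm B_n(n-1)$ and $\mathrm C_n(n-1)$ with $n$ even.
\end{enumerate}

\begin{thm}\label{main2}
There is an absolute constant $n_0$ such that $\gd(G/P)$ is given by Table \ref{tab} for all $n\geq n_0$ and all $P$. The last column holds for every $n\geq4$.
\end{thm}

\begin{table}[h]
\caption{Good divisibility of $G/P$, with $\ed(G/P)$ from \cite{HLL}}\label{tab}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
type&\multicolumn{2}{c|}{$\mathrm A_{n-1}$}&\multicolumn{2}{c|}{$\mathrm B_n$, $\mathrm C_n$}&$\mathrm D_n$\\ \hline
$G/P$&not special&special&not special&special&not a spinor variety\\ \hline\hline
$\gd$&$n-1$&$n-2$&$2n-1$&$2n-3$&$n-1$\\ \hline
$\ed$&$n-1$&$n-1$&$2n-1$&$2n-1$&$2n-3$ or $2n-2$\\ \hline
\end{tabular}
\end{table}

The spinor varieties of type $\mathrm D_n$ are isomorphic to $\mathrm B_{n-1}(n-1)$, so Theorem \ref{main2} leaves out only finitely many $G/P$. It also shows that the minimum formula \cite[Theorem 1.2]{HLL} fails for $\gd$: the flag variety $Fl(1,4;n)$ has good divisibility $n-2$, while for $n\geq8$ both of its Grassmannians have good divisibility $n-1$.

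\begin{remark}
Our proof gives no value for $n_0$, and we do not treat the exceptional types. Some restriction on the rank is necessary. The variety $\mathrm C_3(3)$ is not special, but its Betti numbers $b_6=2$ and $b_8=1$ force $\gd\leq3$.
\end{remark}

Morphisms $M\to G'/P'$ to a variety of classical type are constant when $\ed(M)>\ed(G'/P')$ \cite[Theorem 1.3]{HLL}, \cite{MOS22}. For homogeneous $M$ of type A, B or C, the obstruction turns out to be topological.

\begin{thm}\label{main3}
Let $G$ be of type $\mathrm A$, $\mathrm B$ or $\mathrm C$, of any rank, and let $G'$ be any simple group with $\mathrm h(G')<\mathrm h(G)$. Then every continuous map $G/P\to G'/P'$ induces zero on rational cohomology in positive degrees.
\end{thm}

By the tables of \cite{HLL}, the hypothesis holds whenever $\ed(G/P)>\ed(G'/P')$. For maps between complex Grassmannians, Chakraborty and Sankaran \cite{ChSa} proved this under further numerical assumptions.

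Our method is as follows. A pair of zero divisors of small degree gives a factorization of one section of a line bundle on a smooth curve. Differentiating the factorization gives an overdetermined system of equations. Section 2 carries out this reduction and constructs the zero divisors. Section 3 analyzes the system for complex Grassmannians. Section 4 does so in large rank, using a theorem of Erman, Sam and Snowden \cite{ESS}. Section 5 proves Theorem \ref{main3}.

\section{Reduction of good divisibility of $G/P$}

\subsection{Coinvariant algebras}
Put $\ep=1$ in type $\mathrm A_{n-1}$ and $\ep=2$ in types $\mathrm B_n,\mathrm C_n$, so that $\mathrm h(G)=\ep n$. Let $S=\C[x_1,\dots,x_n]$ with $\deg x_a=1$, and set
\[z_a=x_a^\ep,\qquad \pi_j=\sum_az_a^j,\qquad F(t)=\prod_a(t-z_a)=t^n-r(t),\qquad r(t)=\sum_{j=0}^{n-1}r_jt^j.\]
Thus $\deg r_j=\ep(n-j)$. Define
\[R_d=S/(r_d,\dots,r_{n-1})=S/(\pi_1,\dots,\pi_{n-d}),\qquad H=R_0.\]
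By Borel's theorem \cite{Bor}, $H^*(G/P)=H^{W_P}$, with degrees halved. Note that $H$ and $R_2$ agree in degrees less than $\ep(n-1)$.

Statements of the following kind are known for ideals of power sums; see \cite{KuMa,CSS}.

\begin{lemma}\label{curve}
The ring $R_2$ is a normal domain, $\cC=\operatorname{Proj}R_2$ is a smooth curve, and $r_1$ has only simple zeros on $\cC$. For $n\geq4$, the ring $R_4$ is factorial.
\end{lemma}

\begin{proof}
Each $R_d$ is a complete intersection of dimension $d$. At a nonzero point of $\operatorname{Spec}R_d$, the polynomial $tF'-nF=nr-tr'$ is nonzero of degree less than $d$. Hence $\deg\gcd(F,tF')<d$, and $F$ has more than $n-d$ distinct nonzero roots. By Vandermonde's determinant, the Jacobian matrix of $\pi_1,\dots,\pi_{n-d}$ has full rank there. So $\operatorname{Spec}R_d$ is smooth away from the origin.

For $d=1$ this says that the zeros of $r_1$ are simple. For $d=2$, Serre's criterion shows that the connected graded ring $R_2$ is normal, hence a domain. For $d=4$ we use Grothendieck's theorem that a complete intersection which is factorial in codimension three is factorial \cite[XI, 3.14]{SGA2}.
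\end{proof}

We call the zeros of $r_1$ on $\cC$ the \emph{Coxeter points}. They are the points at which $z_1,\dots,z_n$ are the $n$-th roots of unity in some order, up to a common factor. By normality, divisibility of homogeneous elements of $R_2$ can be tested by orders of vanishing on $\cC$. Lemma \ref{curve} and \cite{HLL} give
\begin{equation}\label{bounds}
\ep(n-1)-1\leq\gd(G/P)\leq\ed(G/P)=\ep n-1.
\end{equation}

\subsection{Construction of zero divisors}

\begin{prop}\label{special}
If $G/P$ is special and $n\geq5$, or if $G/P=Gr(2,4)$, then $\gd(G/P)=\ep(n-1)-1$.
\end{prop}

\begin{proof}
It is enough to find a $W_P$-invariant divisor $X$ of $r_1$ in $R_2$ with $0<\deg X<\deg r_1$. Then $X$ and $r_1/X$ are nonzero in $H^{W_P}$ and have product zero.

In $R_2$ we have $z_a^n=r_1z_a+r_0$, so $r_1=(z_a^n-z_b^n)/(z_a-z_b)$. Thus $z_a-\xi z_b$ divides $r_1$ whenever $\xi^n=1\neq\xi$. A product of divisors of $r_1$ again divides $r_1$ if no two of them share a Coxeter point. Let $\xi$ be a primitive $n$-th root of unity. After renumbering, we take $X$ as follows.
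\begin{itemize}
\item If $\{1,2\}$ is a block, $X=(z_1-\xi z_2)(z_2-\xi z_1)$.
\item If $\{1,2,3\}$ is a block and $n$ is even, $X=(z_1+z_2)(z_1+z_3)(z_2+z_3)$.
\item If $\{1\}$ and $J$ are two of at least three blocks, $X=\prod_{b\in J}(z_b-\xi z_1)$.
\item If $\ep=2$ and $W_P$ is the symmetric group on $x_2,\dots,x_n$, then $X=\prod_{b\geq2}(x_b-\sqrt\xi\,x_1)$.
\end{itemize}
There remain $\mathrm B_n(n-1)$ and $\mathrm C_n(n-1)$ with $n$ odd. Evaluating $F(t)/(t-z_n)$ at $t=0$ gives the invariant factorization
\[r_1=(x_n^{n-1}-x_1\cdots x_{n-1})(x_n^{n-1}+x_1\cdots x_{n-1}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} in type $\mathrm D_n$]
In degrees less than $n$, the coinvariant algebra of type $\mathrm D_n$ agrees with the domain $R_2$ of type $\mathrm B_n$. So $\gd(G/P)\geq n-1$. If $G/P$ is not a spinor variety, it maps onto the variety of isotropic $k$-planes for some $1\leq k\leq n-1$. Then $x_1\cdots x_k$ and $x_{k+1}\cdots x_n$ are nonzero invariant classes with product zero.
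\end{proof}

\subsection{The differential equations}\label{setup}
Suppose that $\gd(G/P)<\ep n-1$. Choose two nonzero homogeneous classes with product zero and of least total degree. Represent them by $W_P$-invariant forms $X,Y$ with $\deg X\leq\deg Y$. Then
\begin{equation}\label{XY}
XY=\sum_{j=1}^{n-1}\mu_jr_j
\end{equation}
with invariant forms $\mu_j$, and $\mu_1\neq0$ by Lemma \ref{curve}. After scaling, either $\mu_1=1$, or $\ep=2$ and $\mu_1$ is linear. In the second case $\mu_1$ divides neither $X$ nor $Y$ in $R_2$, since cancelling it would lower the total degree.

Put $\mu_0=0$, and let $\langle\cdot\rangle$ be the $S$-linear functional on $S[t]/(F)$ with $\langle t^j\rangle=\mu_j$ for $j<n$. We write $\mu_j=\langle t^j\rangle$ and $m_j=\mu_j/\mu_1$ for all $j\geq0$. Consider the derivations
\[L_s=\sum_az_a^{s+1}\frac{\partial}{\partial z_a}=\frac1\ep\sum_az_a^sx_a\frac{\partial}{\partial x_a}\qquad(s\geq0).\]
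Since $L_s\pi_j=j\pi_{j+s}$, they act on $H$. Set $\beta_j=L_1m_j+(n-j)m_{j+1}-(n-1)m_jm_2$. The equations we shall study are
\begin{equation}\tag{$E_{s,j}$}
L_sm_j+(n-j)m_{s+j}=(n-1)m_jm_{s+1}+\beta_jm_s.
\end{equation}

\begin{prop}\label{diff}
Let $s\geq0$ and $0\leq j<n$.
\begin{enumerate}
\item The difference of the two sides of $(E_{s,j})$, multiplied by $\mu_1^4$, is a polynomial lying in $(X,Y)R_2$.
\item $\mu_1^2(\mu_1L_sX-\mu_sL_1X)\in XR_2$.
\end{enumerate}
\end{prop}

\begin{proof}
The first Koszul homology of the sequence $X,Y,r_2,\dots,r_{n-1}$ over $S$ is $(XR_2:Y)/XR_2$. At a point of $\cC$ where $Y$ vanishes,
\[\ord X=\ord\mu_1+\ord r_1-\ord Y\leq\ord\mu_1.\]
Hence $\mu_1$ annihilates this homology. So in any linear relation among the members of the sequence, $\mu_1$ times the coefficient of one member lies in the ideal generated by the others.

Applying $L_s$ to $z_a^n=r(z_a)$ shows that $L_sr\equiv t^s(nr-tr')$ modulo $F$. Therefore
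\[L_s(XY)=\sum_{j=0}^{n-1}M_{s,j}r_j,\qquad M_{s,j}=L_s\mu_j+(n-j)\mu_{s+j}.\]
Here $M_{s,0}=n\mu_s$, and $M_{0,j}=c\mu_j$ with $c=\deg(XY)/\ep$. Put
\begin{align*}
D&=\mu_1(\mu_1L_s-\mu_sL_1)-c^{-1}(\mu_1M_{s,1}-\mu_sM_{1,1})L_0,\\
\Delta_j&=\mu_1(\mu_1M_{s,j}-\mu_sM_{1,j})-\mu_j(\mu_1M_{s,1}-\mu_sM_{1,1}).
\end{align*}
Then $\Delta_0=\Delta_1=0$ and $Y\cdot DX+X\cdot DY=\sum_{j\geq2}\Delta_jr_j$. By the first paragraph, $\mu_1\Delta_j\in(X,Y)R_2$ and $\mu_1DX\in XR_2$. Since $\Delta_j/\mu_1^3$ is the difference of the two sides of $(E_{s,j})$, both claims follow.
\end{proof}

\section{Good divisibility of complex Grassmannians}

Theorem \ref{main1} is clear for $k=1$. In view of Proposition \ref{special}, we may assume that $3\leq k\leq n/2$, with $n$ odd if $k=3$. We suppose that $X,Y$ as in Section \ref{setup} exist, and derive a contradiction. Here $\mu_1=1$ and $\deg X+\deg Y=n-1$.

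\subsection{Relations of small degree}
Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_k$. Denote its elementary, complete and power sum symmetric polynomials by $e_j,h_j,p_j$. Put $f(t)=\prod_{a\leq k}(t-x_a)$. The ring $H^*(Gr(k,n))$ is the quotient of $\Lambda$ by the coefficients of the remainder of $t^n$ modulo $f$. It agrees with $\Lambda$ in degrees at most $n-k$.

We take $X,Y\in\Lambda$. Moving factors from $X$ to $Y$, we may assume that $X$ is irreducible in $\Lambda$. Since $2(n-2)<k(n-k)$, the hard Lefschetz theorem gives $\deg X\geq2$.

For $\nu\in\C$ and $q_2\in\Lambda_2$, put $q_1=-(n-1)\nu e_1$ and define
\[\sum_d\eta_d\tau^d=\frac1{1+q_1\tau+q_2\tau^2},\]
\[A_d=\sum_j(1+\nu j)(-1)^je_j\eta_{d-j},\qquad A_d'=\sum_j(1-\nu j)h_j\eta_{d-j}.\]

\begin{lemma}\label{rel}
For suitable $\nu$ and $q_2$, the elements $A_{k-1},A_k,A'_{n-k-1},A'_{n-k}$ lie in $(X,Y)\Lambda$. If $\deg Y>k$, then also $X$ divides $L_2X-(n-2)\nu e_1L_1X$ in $\Lambda$.
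\end{lemma}

\begin{proof}
By the above presentation, $XY=\langle t^n\rangle$ for a $\Lambda$-linear functional on $\Lambda[t]/(f)$ with $\langle1\rangle=0$. As $f$ divides $F$, this functional provides an expression \eqref{XY} with $\mu_j\in\Lambda$ and $\langle f\rangle=\langle tf\rangle=0$.

The other $n-k$ variables provide in the same way coefficients $\mu_j^*$, belonging to other representatives of the two classes. We have $\mu_1^*=1$ and
\[\sum_{j\geq2}(\mu_j^*-\mu_j)r_j\in(X,Y)+(r_2,\dots,r_{n-1})^2.\]
The Koszul argument in Proposition \ref{diff} gives $\mu_j^*=\mu_j$ in $R_2/(X,Y)$. So $\langle F/f\rangle$ and $\langle tF/f\rangle$ also vanish in this ring.

Write $\mu_2=(n-2)\nu e_1$ and $\beta_2=-(n-2)q_2$. In $H/(X,Y)$, the equations $(E_{s,2})$ say that
\[\sum_{j\geq0}\mu_{j+1}\tau^j=\Big(1-\nu\sum_{j\geq1}p_j\tau^j\Big)\sum_d\eta_d\tau^d.\]
Multiply this by $\prod_{a\leq k}(1-x_a\tau)$, or by its inverse $\prod_{a>k}(1-x_a\tau)$. By Newton's identities the right side becomes $\sum A_d\tau^d$, respectively $\sum A_d'\tau^d$. The four stated coefficients are $\langle f\rangle$, $\langle tf\rangle$, $\langle F/f\rangle$ and $\langle tF/f\rangle$, so they vanish in $H/(X,Y)$. Their degrees are at most $n-k$, and averaging over $W_P$ gives the first claim. The second follows from Proposition \ref{diff}(2), since $\deg Y>k$ implies $\deg X+2\leq n-k$.
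\end{proof}

We have $A_1=((n-2)\nu-1)e_1$ and
\begin{equation}\label{rec}
A_d+q_1A_{d-1}+q_2A_{d-2}=(-1)^d(1+\nu d)e_d.
\end{equation}
For $3\leq d\leq k$, the polynomial $A_d$ is $\pm(1+\nu d)e_d$ plus a polynomial in $e_1,\dots,e_{d-1}$. So it is irreducible unless $\nu=-1/d$.

\begin{lemma}\label{Azero}
If $k\geq4$ and $A_{k-1}=0$, then $k=4$, $\nu=-1/3$ and
\[\frac{q_2}{n-1}=\frac{A_2}{n+1}=\frac1{6n}\Big(e_2+\frac{n^2-1}3e_1^2\Big).\]
\end{lemma}

\begin{proof}
We must have $\nu=-1/(k-1)$. For $k\geq5$, the coefficient of $e_1e_{k-2}$ in $A_{k-1}$ is then $\pm(1+(k-2)\nu)(n-1)\nu\neq0$. For $k=4$, solve \eqref{rec} with $d=2,3$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
If $k=3$, then $n-1$ is even. So $\cC$ contains a point whose coordinates are $0,1,-1$ followed by the other $(n-1)$-th roots of unity. There $XY=r_1\neq0$, whereas every element of $\Lambda$ of odd degree vanishes. Thus $\deg X$ and $\deg Y$ are even, and $\deg Y\geq4$. Consequently the following three cases are exhaustive.

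\smallskip
(i) \emph{Case $\deg Y>k$.} Then $X$ divides $A_{k-1}$ and $A_k$. Let $\bar X=X(x_1,x_2,0,\dots,0)$. We claim that $\nu<0$, and that $\bar X$ is nonzero and has a factor $e_2+\theta e_1^2$ with $\theta>0$.

Suppose $\nu\neq-1/k$. Then $X$ is proportional to $A_k$, so $k\geq4$ by parity, and $A_{k-1}=0$. Lemma \ref{Azero} applies, and $A_4=-e_4/3-q_2A_2$ gives the claim.

Suppose $\nu=-1/k$. Then \eqref{rec} gives
\[\tfrac1k\,tf'(t)\equiv(t^2+q_1t+q_2)(t^{k-2}+A_1t^{k-3}+\dots+A_{k-2})\pmod X.\]
So $X$ divides $q_2$ or $A_{k-2}$. If it divides $q_2$, it divides $f'(-q_1)$. If it divides $A_{k-2}$, then $k\geq4$, because $A_1\neq0$ and $\deg X\geq2$. In that event $X$ is proportional to $A_{k-1}$, so $A_{k-2}=0$ and $k=4$; hence $X$ divides $f'(-A_1)$.

Either way $X$ divides $f'(\gamma e_1)$, with $\gamma=-(n-1)/k<0$ or $\gamma=(n+2)/4>1$. This polynomial is linear in $e_{k-1}$ with coefficient $\pm1$, so it is proportional to $X$. Thus $\bar X$ is proportional to
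\[e_1^{k-3}\big((k-2)e_2+\gamma(k\gamma-k+1)e_1^2\big),\]
which proves the claim.

By Lemma \ref{rel}, the derivation $v=L_2-(n-2)\nu e_1L_1$ of $\C[x_1,x_2]$ is tangent to every line on which $\bar X$ vanishes. But
\[v(x_1/x_2)=(1-(n-2)\nu)(x_1^2-x_2^2)\,x_1/x_2,\]
so on such a line $x_1/x_2\in\{0,\infty,1,-1\}$. None of these is a zero of $e_2+\theta e_1^2$, a contradiction.

\smallskip
(ii) \emph{Case $k\geq4$, $n=2k+1$, $\deg X=\deg Y=k$.} Then $A_{k-1}=0$. By Lemma \ref{Azero}, $k=4$, $n=9$, $\nu=-1/3$, and $q_2\equiv\frac4{27}e_2$ modulo $e_1$. Since $A_5'\in(X,Y)$, it is divisible by $e_1$. However,
\[A_5'\equiv\tfrac83h_5-2h_3q_2\equiv-\big(\tfrac{16}3+\tfrac8{27}\big)e_2e_3\not\equiv0\pmod{e_1}.\]

\smallskip
(iii) \emph{Case $k\geq4$, $n=2k$, $\deg X=k-1$, $\deg Y=k$.} We use the free generators $s_j=p_j/j$, $j\leq k$, of $\Lambda$. Let $E_j$ and $O_j$ be the coefficients of $\tau^j$ in $\cosh(\sum s_i\tau^i)$ and $\sinh(\sum s_i\tau^i)$. Then $h_j=E_j+O_j$ and $(-1)^je_j=E_j-O_j$, so
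\[T_d:=\frac{(1-\nu d)A_d+(1+\nu d)A'_d}2=\sum_{j=0}^d\big((1-\nu^2dj)E_j+\nu(d-j)O_j\big)\eta_{d-j}.\]
For $d=k-1,k$, the generator $s_d$ occurs in $A_d$ or $A_d'$, but not in $T_d$. Hence $X$ involves $s_{k-1}$, $Y$ involves $s_k$, and
\[T_{k-1}=0,\qquad T_k\in\C\, s_1X.\]
Write $\eta_2=\theta s_2+\phi s_1^2$, and recall that $\eta_1=(n-1)\nu s_1$. The coefficient of $s_2s_{d-2}$ in $T_d$ is
\begin{equation}\label{coef}
1-d^2\nu^2+2\nu\theta\quad(d\geq5),\qquad \tfrac12(1-16\nu^2)+2\nu\theta+\theta^2\quad(d=4).
\end{equation}
It must vanish for $d=k$, and also for $d=k-1$ if $k\geq5$.

For $k\geq6$ this gives $\nu=0$ and then $1=0$.

For $k=5$, the coefficient of $s_1s_3$ in $T_4$ gives $\nu^2=1/7$. Then \eqref{coef} with $d=5$ gives $\nu\theta=9/7$, and the expression with $d=4$ equals $27/2\neq0$.

For $k=4$, we use $\eta_3=2\eta_1\eta_2-\eta_1^3$ and $\eta_4=\eta_2^2+\eta_1^2\eta_2-\eta_1^4$. The coefficient of $s_1s_2$ in $T_3$ gives $16\nu\theta=2\nu^2-1$, so $\nu\neq0$. The coefficient of $s_1^3$ then gives $16\phi=364\nu^2-7/2$. Together with \eqref{coef}, this leaves
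\[(\nu^2,\theta)=(1/18,\,-\nu)\qquad\text{or}\qquad(\nu^2,\theta)=(-1/110,\,7\nu).\]
Now $X$ is proportional to $(A_3'-A_3)/2=s_3+(\theta+4\nu)s_1s_2+\cdots$, and $s_1s_3$ has coefficient $1-9\nu^2$ in $T_4$. Comparing the coefficients of $s_1^2s_2$ in $T_4\in\C s_1X$, we obtain
\[2\phi(\theta+\nu)+\theta\big(87\nu^2+\tfrac12\big)+7\nu(1-12\nu^2)=(1-9\nu^2)(\theta+4\nu).\]
In the two cases this reads $-3\nu=\frac32\nu$ and $-\frac{119}{110}\nu=\frac{119}{10}\nu$. Both are false. \qed

\section{Proof of Theorem \ref{main2} for types A, B and C}

Special varieties are covered by Proposition \ref{special}, and those in (a) have cohomology $\C[x]/(x^{\ep n})$. By \eqref{bounds}, it remains to show that for large $n$ there are no $X,Y$ as in Section \ref{setup} when $\kappa(P)\geq3$, or in case (b).

Suppose they exist for infinitely many $n$. Choose one example for each such $n$, and fix a nonprincipal ultrafilter on this set of integers. We may assume that $\ep$, $\deg\mu_1$ and the case under consideration do not depend on $n$.

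\subsection{Passing to infinitely many variables}
Let $\K$ be the ultrapower of $\C$. It is algebraically closed, and the sequence $(n)$ defines an element $n\in\K$ which is transcendental over $\mathbb Q$. Let $\cS=\bigoplus_d\cS_d$, where $\cS_d$ is the ultraproduct of the spaces $\C[x_1,\dots,x_n]_d$. A sequence of indices $a=(a_n)$ defines an element $x_a\in\cS_1$, called a \emph{coordinate}, and a derivation $\partial_a$ of $\cS$. The $L_s$ also act on $\cS$.

We use the following criterion \cite[Section 2]{ESS}. Let $A$ be a nonnegatively graded algebra over a field $A_0$ of characteristic zero. Assume that every nonzero homogeneous element of $A_+$ has nonzero image under some homogeneous derivation of negative degree. Then $A$ is a polynomial ring, freely generated by any homogeneous lift of a basis of $A_+/A_+^2$.

The derivations $\partial_a$ show that this applies to $\cS$. No $\pi_j$ lies in $\cS_+^2$, since a form with an isolated singularity is not a sum of fewer than $n/2$ products. Hence $\cH=\cS/(\pi_1,\pi_2,\dots)$, which is the graded ultraproduct of the rings $H$, is a polynomial ring too. In both rings we include the coordinates among the variables.

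Let $\cT$ be $\cS$, or $\cH$, or the quotient of $\cS$ by a set of variables generating an ideal stable under all $L_s$. The \emph{level} of $\varphi\in\operatorname{Frac}\cT$ is the least $e\geq0$ such that $\varphi$ is a rational function of coordinates and of elements of degree at most $e$. Level zero thus means that $\varphi$ is a function of finitely many coordinates. The derivation $L_s$ raises levels by at most $\ep s$, and preserves level zero.

Let $V(\cT)$ be the quotient of $\cT_+/\cT_+^2$ by the span of the coordinates. Let $\Theta$ be one of the operators
\[L_s\quad(s\geq1),\qquad\qquad L_2L_{s-2}+(n-s)L_s\quad(s\geq3).\]
It induces a map on $V(\cT)$ of degree $\ep s$. Suppose that $\varphi$ has level $e\geq1$, and let $u_1,\dots,u_l$ be the variables of degree $e$, other than coordinates, on which it depends. By the chain rule,
\begin{equation}\label{chain}
\Theta\varphi=\sum_i\frac{\partial\varphi}{\partial u_i}\,\Theta u_i+(\text{an element of level}<e+\ep s).
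\end{equation}
If $\Theta$ is injective on $V(\cT)_e$, the $\Theta u_i$ can be included among the variables. In that case $\Theta\varphi$ has level exactly $e+\ep s$.

\begin{prop}\label{inj}
The operator $\Theta$ is injective on $V(\cS)$ and on $V(\cH)$.
\end{prop}

\begin{proof}
Since $\Theta\pi_j$ is a nonzero multiple of $\pi_{j+s}$, it suffices to treat $\cS$. We use induction on the degree. Let $\varphi\in\cS_d$ be such that $\Theta\varphi$ is a finite sum $\sum A_iB_i$ with $A_i,B_i\in\cS_+$. Choose a countable set $U$ of variables such that
\begin{itemize}
\item $\K[U]$ contains the $A_i$ and $B_i$, and is stable under every $L_t$;
\item an element of $V(\cS)$ of degree less than $d$ lies in the span of $U$ whenever its image under $\Theta$ does.
\end{itemize}
Such a set is obtained by countably many enlargements, because $\Theta$ is injective in degrees less than $d$. For $\cT=\cS/(U)$, the map $\Theta$ is then injective on $V(\cT)$ in degrees less than $d$.

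Fix a coordinate $x_a$, and let $g$ be the image of $\partial_a\varphi$ in $\cT$. We have $\partial_aL_t=(L_t+(t+1/\ep)z_a^t)\partial_a$. Let $\Theta_a$ be obtained from $\Theta$ by replacing each $L_t$ with $L_t+(t+1/\ep)z_a^t$. As $\partial_a\sum A_iB_i\in(U)$, we get $\Theta_ag=0$.

If $g$ had level $e\geq1$, then $e<d$, and $\Theta_ag-\Theta g$ would have level less than $e+\ep s$. This contradicts \eqref{chain}, so $g$ is a polynomial in the coordinates. Suppose it has degree $i>0$ in some $x_b$. Then the coefficient of $x_b^{i+\ep s}$ in $\Theta_ag$ is the leading coefficient of $g$ times $c$ or $c+(n-s)c'$, with $c,c'$ positive rational numbers. This is nonzero, a contradiction. Hence $g$ is a constant.

For $d\geq2$ we conclude that $\partial_a\varphi\in(U)$ for every $a$. A single finite subset $U_0\subset U$ serves for all $a$. Otherwise a diagonal choice of the indices $a_n$, that is, countable saturation of the ultraproduct, would give an $a$ with $\partial_a\varphi\notin(U)$. We may assume that the elements of $U_0$ have degree less than $d$. Euler's formula, applied for almost every $n$, now gives $\varphi\in(U_0)$. So $\varphi\in\cS_+^2$.

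For $d=1$, the element $\Theta_ag$ is a nonzero scalar times $gz_a^s$. So $\partial_a\varphi\neq0$ implies $x_a\in U$. By the same saturation argument only finitely many such $a$ exist, and $\varphi$ is a linear combination of coordinates.
\end{proof}

For fixed $j$, the forms $\mu_j$ have bounded degree and define an element of $\cH$. It is invariant under the ultraproduct of the groups $W_P$, which we also denote by $W_P$. The degree of $Y$ tends to infinity. Along the ultrafilter, $\deg X$ is either constant or tends to infinity.

\subsection{A factor of bounded degree}
Assume that $\deg X$ is constant, so $X\in\cH$. Let $Z$ be a prime factor of $X$ in $\cH$. By Section \ref{setup}, $Z$ does not divide $\mu_1$. By Proposition \ref{diff}, all $(E_{s,j})$ hold modulo $Z$. Moreover the derivations $v_s=L_s-m_sL_1$ of $\cH[\mu_1^{-1}]$ preserve the ideal $(X)$, and therefore also $(Z)$.

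\begin{lemma}\label{binom}
Up to a scalar, $Z=x_a-\zeta x_b$ with $a\neq b$, and $\xi=\zeta^\ep$ satisfies $\xi^n=1\neq\xi$ for almost all $n$.
\end{lemma}

\begin{proof}
Suppose that $Z$ has level $e\geq1$. Apply \eqref{chain} to $L_2Z$. The variables $L_2u_i$ have degree $e+2\ep$, so they do not occur in $Z$, $\mu_1$, $\mu_2$ or $L_1Z$. As $Z$ divides $\mu_1L_2Z-\mu_2L_1Z$, it divides $\mu_1\,\partial Z/\partial u_i$, which is impossible. So $Z$ is a polynomial in finitely many coordinates $x_a$, $a\in T$.

Let $\mathbb F$ be the function field of the hypersurface $Z=0$ in $\K^T$. Suppose that $Z$ is not a linear form in at most two coordinates. Then in $\mathbb F$ the $z_a$ are nonzero and have nonconstant ratios. By Vandermonde's determinant, the $L_sZ$ are not all zero in $\mathbb F$, and the $v_s$ span the derivations of $\mathbb F$ over $\K$. Since $L_sZ=m_sL_1Z$ modulo $Z$, we have $L_1Z\neq0$ in $\mathbb F$ and
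\[m_j=\sum_{a\in T}\rho_az_a^j,\qquad \rho_a=\frac{z_a\,\partial Z/\partial z_a}{L_1Z}.\]
As $m_0=0$ and $m_1=1$, there are $a\neq b$ with $\rho_a\rho_b\neq0$.

Subtracting $m_s$ times $(E_{1,j})$ from $(E_{s,j})$ gives
\[\sum_{c\in T}\Big(v_s\rho_c+n\rho_c\frac{v_sz_c}{z_c}\Big)z_c^j=(n-1)(m_{s+1}-m_sm_2)\sum_{c\in T}\rho_cz_c^j\]
for all $j$. Comparing the terms $c=a$ and $c=b$, we find
\[d\log(\rho_a/\rho_b)=-n\,d\log(z_a/z_b).\]
Take residues along a divisor, on a normal projective model of $\mathbb F$, where $z_a/z_b$ vanishes. We get $n\in\mathbb Q$, a contradiction.

So $Z$ is a linear form in at most two coordinates. For almost all $n$ it divides $\mu_1r_1$ in $R_2$ and does not divide $\mu_1$. Hence it vanishes at some Coxeter point, and the lemma follows.
\end{proof}

The pairs $\{a,b\}$ arising from the factors of $X$ form a finite nonempty $W_P$-stable set. This is impossible in case (b), so $\kappa(P)\geq3$. Then either two of the pairs are disjoint, or the pairs are the three pairs in one block of size $3$. We now fix a large $n$ for which all this holds. If two factors $Z,Z'$ vanish at the same Coxeter point, then so does $\mu_1$, because $r_1$ has simple zeros.

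Suppose that $Z$ and $Z'$ involve disjoint pairs. They have common Coxeter zeros, so $\mu_1$ is linear and $\ep=2$. The set of these zeros is stable under changing the signs of either pair, or of any other coordinate. It follows that $\mu_1$ is a linear combination of $Z$ and $Z'$. It is proportional to neither, so it involves exactly four coordinates. By invariance these form a block and have equal coefficients. Then $\zeta=-1$ and $\xi=1$, contrary to Lemma \ref{binom}.

In the remaining case, call the block $\{1,2,3\}$. Since $G/P$ is not special, $n$ is odd. The form $X$ is divisible by
\[(x_1-\zeta x_2)(x_2-\zeta x_3)(x_3-\zeta x_1).\]
The numbers $1,\xi,\xi^2$ are distinct, so the first two factors have a common Coxeter zero $p$. As before, $\ep=2$ and $\mu_1$ is a linear combination of these two factors. By invariance we may take $\mu_1=x_1+x_2+x_3$, and hence $1+\zeta+\zeta^2=0$. All three factors then vanish at $p$, so $\ord_p\mu_1\geq2$. On the other hand, $L_1$ is tangent to the cone over $\cC$ at $p$, since $\pi_j(p)=0$ for $j<n$. As $L_1\mu_1=\frac32x_1^3\neq0$ at $p$, we have a contradiction.

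\subsection{Two factors of unbounded degree}
Assume now that $\deg X$ tends to infinity. By Proposition \ref{diff}, all $(E_{s,j})$ hold in $\operatorname{Frac}\cH$.

\begin{lemma}\label{levelzero}
There is a finite set $T$ such that all $m_j$ are rational functions of the coordinates $x_a$, $a\in T$.
\end{lemma}

\begin{proof}
The equations $(E_{s,2})$ read
\begin{equation}\label{E2}
(n-2)m_{s+2}-(n-1)m_2m_{s+1}-\beta_2m_s=-L_sm_2.
\end{equation}
Suppose that $m_2$ has level $e\geq1$. By induction, the level of $m_{s+2}$ is at most the larger of $e+\ep s$ and the level of $\beta_2$. So for large $s$, the element $(n-2)m_{s+2}+L_sm_2$ has level less than $e+\ep s$. Substituting into $(E_{2,s})$, we see that $(L_2L_{s-2}+(n-s)L_s)m_2$ has level less than $e+\ep s$ for large $s$. This contradicts Proposition \ref{inj} and \eqref{chain}. Hence $m_2$ has level zero.

Suppose that $m_3$ has level $e\geq1$. Then $\beta_2$ and all $m_j$ have level at most $e$. By $(E_{2,3})$, the element $L_2m_3$ has level at most $e+\ep$, again a contradiction. So $m_3$ has level zero, and \eqref{E2} gives the result.
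\end{proof}

\begin{lemma}\label{vanish}
If $\kappa(P)\geq3$, then $m_2=m_3=0$.
\end{lemma}

\begin{proof}
Let $Q(t)=(n-2)t^2-(n-1)m_2t-\beta_2$. Its coefficients are invariant, and every block has at least three elements. Hence $Q(z_a)\neq0$ for all $a$. Put
\[\rho_a=-\frac{z_a\,\partial m_2/\partial z_a}{Q(z_a)},\qquad I=\{a\in T:\rho_a\neq0\}.\]
We let polynomials in $t$ act on sequences by the shift. By \eqref{E2}, the sequence $m_j-\sum_a\rho_az_a^j$ is annihilated by $Q$. Therefore
\[L_sm_j+(n-j)m_{s+j}=\sum_{a\in I}(L_s\rho_a+n\rho_az_a^s)z_a^j+y_{s,j},\]
where for each $s$ the sequence $(y_{s,j})_j$ is annihilated by $Q^2$.

By $(E_{s,j})$, the left side is a matrix of rank at most two. Linear combinations of its columns isolate each $a\in I$ and remove $y$, since $Q(z_a)\neq0$. Inverting a Vandermonde matrix on the rows, we find that
\[\Big(\frac{x_b\,\partial_b\rho_a}{\rho_a}+\ep n\,\delta_{ab}\Big)_{a,b\in I}\]
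has rank at most two.

This matrix is also nonsingular. Indeed, for a lexicographic monomial valuation, $x_b\partial_b\rho_a/\rho_a$ lies in the valuation ring, and its residue is the exponent of $x_b$ in the leading monomial of $\rho_a$. The residue of the determinant is thus a nonzero polynomial in $n$ with integer coefficients, and $n$ is transcendental.

So $|I|\leq2$. Since $I$ is $W_P$-stable, it is empty, and $m_2=0$. Now $Q$ annihilates $(m_s)$, and by $(E_{s,3})$ it annihilates $(L_sm_3)_s$. Hence $Q(z_a)\partial_am_3=0$ for all $a\in T$, so $m_3=0$.
\end{proof}

In case (b), Lemma \ref{levelzero} and invariance give $m_2=\lambda z_n$ and $m_3=\lambda'z_n^2$ with scalars $\lambda,\lambda'$. So in both cases, for some arbitrarily large $n$, we have
\[XY=\mu_1\Psi\quad\text{in }R_4,\qquad \Psi=r_1+\lambda z_nr_2+\lambda'z_n^2r_3,\]
with $\lambda=\lambda'=0$ if $\kappa(P)\geq3$. The ring $R_4$ is factorial, so a linear $\mu_1$ would divide $X$ or $Y$. Hence $\mu_1=1$ and $\deg X\leq n-1$. Moreover, $X$ vanishes on $\cC$ only at Coxeter points, so it is not divisible by a coordinate.

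Put $k=n$ if $\kappa(P)\geq3$, and $k=n-1$ in case (b). Let $\Gamma$ be the group of permutations of $x_1,\dots,x_k$, with signs if $\ep=2$. It fixes $\Psi$. So for a prime factor $Z$ of $X$ in $R_4$, the $\Gamma$-orbit of the line $\C Z$ has at most $\ep(n-1)/\deg Z$ elements.

We claim that the orbit of $\C Z$ under the symmetric group $\mathfrak S_k$ has fewer than $k$ elements. This is clear for $\ep=1$, so let $\ep=2$. A linear $Z$ involving $i\geq1$ of the coordinates $x_1,\dots,x_k$ has a $\Gamma$-orbit of at least $2^{i-1}\binom ki$ lines, which forces $i=1$. As $Z$ is not a coordinate, a linear $Z$ can only be $x_a-\zeta x_n$ in case (b), with $\zeta\neq0$. Its $W_P$-orbit would give $2k>\deg X$ distinct factors of $X$. Hence $\deg Z\geq2$. For $k=n$ the claim follows from the bound on the $\Gamma$-orbit. For $k=n-1$ it follows because $\mathfrak S_k$ fixes $X$ and $\deg X\leq k$.

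Therefore the alternating group $\mathfrak A_k$ preserves $\C Z$. If $\ep=2$, the sign changes preserving $\C Z$ form an $\mathfrak A_k$-stable subgroup of index at most $n-1$ in $\{\pm1\}^k$. Such a subgroup contains a nonconstant vector, hence all even sign changes. Thus the commutator subgroup $\Gamma'$ preserves $\C Z$. It is perfect, so it fixes $Z$. Consequently $\Gamma'$ fixes $X$.

If $k=n$, every $\Gamma'$-invariant polynomial of degree less than $n$ is $\Gamma$-invariant. So $X=0$ in $H$, which is false. In case (b), $X$ is invariant under both $\Gamma'$ and $W_P$, and has degree at most $n-1$. In $R_2$ it is therefore a linear combination of a power of $z_n$ and of $x_1\cdots x_{n-1}$. Since $n-1$ is odd, only one of the two terms occurs. Then $X$ is divisible by a coordinate in $R_2$, a contradiction. This completes the proof of Theorem \ref{main2}. \qed

\section{Continuous maps to rational homogeneous varieties}

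\begin{proof}[Proof of Theorem \ref{main3}]
We show that every graded algebra homomorphism $H^*(G'/P')\to H$ vanishes in positive degrees. Write $h'=\mathrm h(G')$, so $h'<\ep n$.

Suppose first that $h'\leq\ep(n-1)$. By Borel's theorem, $H^*(G'/P')=\Lambda'/(f_1,\dots,f_l)$, where $\Lambda'$ is the ring of $W_{P'}$-invariants and the $f_i$ are the basic invariants of $G'$. Here $\deg f_i<\deg f_l=h'$ for $i<l$. The ring $\Lambda'$ is integral over $\C[f_1,\dots,f_l]$, and it is a polynomial ring generated in degrees less than $h'$.

Lift the homomorphism to a graded map $\psi:\Lambda'\to R_2$. Then $\psi(f_i)=0$ for $i<l$, and $\psi(f_l)\in\C r_1$. Suppose that the image $u$ of a generator of degree $d$ is nonzero. It is homogeneous and integral over $\C[r_1]$, so $u^{\ep(n-1)}/r_1^d$ is a nonzero constant. Comparing orders at a Coxeter point, we see that $\ep(n-1)$ divides $d$. This contradicts $0<d<h'$.

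The only other possibility is $\ep=2$ and $h'=2n-1$. Then $G'$ is of type A, and $H^*(G'/P')$ is generated by the coefficients of two or more monic polynomials of positive degree with product $t^{2n-1}$. Lifting their images to $R_2[t]$ gives a factorization of
\[t^{2n-1}+\beta r_1t+\ell r_1,\]
with $\beta\in\C$ and $\ell$ a linear form. If $\ell\neq0$, it is nonzero at some Coxeter point. Eisenstein's criterion at that point shows that the polynomial is irreducible, which is false. So $\ell=0$. If $\beta\neq0$, the same criterion shows that the factors are $t$ and $t^{2n-2}+\beta r_1$. If $\beta=0$, they are powers of $t$. In both cases all their coefficients of positive degree vanish in $H$.
\end{proof}

\end{document}
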